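\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\ep{\varepsilon}\def\ol{\overline}\def\pl{\partial}
\def\gO{\Omega}\def\al{\alpha}\def\T{\mathrm T}
\def\cL{\mathcal L}\def\cM{\mathcal M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title[Thin domains with oscillating boundary]{Bellman equations in thin domains with oscillating boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limit of uniformly elliptic Bellman equations in a thin domain whose top and bottom oscillate periodically on the scale of the thickness and carry an oblique condition. No symmetry, centering or compatibility condition is assumed. The solutions blow up, or converge to the solution of a first order problem, or converge to the least supersolution of a second order problem with a gradient constraint. For Pucci's operator with the Neumann condition, the limit is constant in every direction in which the boundary oscillates.
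\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given $\gO\subset\R^N$ and two $\Z^N$-periodic functions $g^-<g^+$, consider
\[
\gO_\ep=\{(x,y)\in\gO\times\R:\ \ep g^-(x/\ep)<y<\ep g^+(x/\ep)\}.
\]
Its boundary consists of the lateral part $\pl_{\rm L}\gO_\ep$, where $x\in\pl\gO$, and of the closed top and bottom, whose union is denoted by $\pl_{\rm O}\gO_\ep$. In the variable $z=(\xi,\eta)=(x,y)/\ep$, the domain is a portion of
\[
Y=\{(\xi,\eta)\in\R^N\times\R:\ g^-(\xi)<\eta<g^+(\xi)\}.
\]
``Periodic'' always means $\Z^N$-periodic in $\xi$. We write $Y_0$ for one period of $Y$ and $\nu$ for the outer unit normal of $Y$. We study, as $\ep\to0^+$, the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
&\inf_{\al\in\mathcal A}\big\{-\tr(a_\al D^2u^\ep)-(\ep^{-1}b_\al+c_\al)\cdot Du^\ep-l_\al\big\}+u^\ep=f(x)&&\text{in }\gO_\ep,\\
&\gamma\cdot Du^\ep=\beta&&\text{on }\pl_{\rm O}\gO_\ep,\\
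&u^\ep=h(x)&&\text{on }\pl_{\rm L}\gO_\ep,
\end{aligned}\right.
\end{equation}
where $a_\al,b_\al,c_\al,l_\al,\gamma,\beta$ are evaluated at $z$. A supremum in place of the infimum is covered by changing the sign of $u^\ep$. All the phenomena below already occur for constant coefficients and $b_\al=0$.

When the boundary does not oscillate, Birindelli, Briani and Ishii \cite{BBI1,BBI2} identified the limit of fully nonlinear equations in thin domains. Oscillating boundaries were left for future research in \cite{BBI1}, and they are the subject of this paper. We take from \cite{BBI2} the idea of building the oblique condition into the test function, with a first corrector that carries the boundary data and a second one that makes the boundary inequality strict. In \cite{BBI2} a compatibility condition on $\gamma$ and $\beta$ ensures that the first corrector produces no term of order $\ep^{-1}$. With an oscillating boundary such a term appears even for Pucci's operator and the homogeneous Neumann condition. We shall therefore keep it and find out what it does.

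Our standing hypotheses are the following.
\begin{enumerate}
\item[(H1)] $\gO$ is bounded, open and convex, $f\in C(\ol\gO)$ and $h\in C(\pl\gO)$.
\item[(H2)] $g^\pm$ are smooth. The functions $\gamma:\pl Y\to\R^{N+1}$ and $\beta:\pl Y\to\R$ are smooth and periodic, and $\gamma\cdot\nu>0$.
\item[(H3)] $a_\al,b_\al,c_\al,l_\al$ are periodic and bounded in $C^{0,1}(\ol Y)$ uniformly in $\al$. The matrices $a_\al$ are symmetric and $\lambda I\le a_\al\le\Lambda I$, with $\lambda>0$.
\end{enumerate}

We now describe the limit problem; the facts used in this description are proved in Section 3. Put
\[
L_\al w=-\tr(a_\al D^2w)-b_\al\cdot Dw .
\]
We say that $w\in C^2(\ol Y)$ has \emph{slope} $p\in\R^N$ if $w-p\cdot\xi$ is periodic. Fix a point $z_*=(0,\eta_*)\in Y$. For each $p$ there are a unique number $H(p)$ and a unique function $W_p$ of slope $p$ such that
\begin{equation}\label{cell1}
\inf_\al L_\al W_p=H(p)\ \text{ in }Y,\qquad \gamma\cdot DW_p=\beta\ \text{ on }\pl Y,\qquad W_p(z_*)=0 .
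\end{equation}
The function $H$ is concave. We set
\[
K=\{p\in\R^N: H(p)\ge0\},\qquad S(e)=\sup_{p\in K}p\cdot e .
\]

We call the problem \emph{critical} if $K\neq\emptyset$ and $H\le0$ on $\R^N$. In that case fix $p_*$ in the relative interior of $K$. Let $V$ be the linear span of $K-p_*$, and let $P,Q$ be the orthogonal projections onto $V,V^\perp$. Then $W_p$ is affine in $p\in K$:
\begin{equation}\label{affine}
W_p=W_*+(p-p_*)\cdot\Xi\quad\text{for }p\in K,\qquad W_*:=W_{p_*},\quad \Xi:\ol Y\to V .
\end{equation}
Let $J=D\Xi$, an $N\times(N+1)$ matrix. For a symmetric $N\times N$ matrix $X$ and $p\in\R^N$ define
\begin{align}
k_\al^{X,p}&=\tr(a_\al J^\T XJ)+c_\al\cdot\big(DW_*+J^\T(p-p_*)\big)+l_\al,\notag\\
G(X,p)&=\sup_{t>0,\ \psi}\ \min_{\ol Y}\ \inf_\al\big\{L_\al(tW_*+\psi)-k_\al^{X,p}\big\}.\label{G}
\end{align}
Here $\psi$ runs over the functions of arbitrary slope with $\gamma\cdot D\psi=0$ on $\pl Y$. The limit problem in the critical case is
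\begin{equation}\label{limit}
Du\in K\quad\text{and}\quad G(D^2u,Du)+u\ge f\quad\text{in }\gO,\qquad u\ge h\quad\text{on }\pl\gO .
\end{equation}
A \emph{supersolution} of \eqref{limit} is a bounded lower semicontinuous function $w$ on $\ol\gO$ with two properties. First, $w\ge h$ on $\pl\gO$. Second, if $\phi\in C^2$ and $w-\phi$ has a local minimum at $x\in\gO$, then $D\phi(x)\in K$ and $G(D^2\phi(x),D\phi(x))+w(x)\ge f(x)$.

Viscosity solutions of \eqref{P} are understood as in \cite{BBI2}; the definition is recalled in Section 3.

\begin{proposition}\label{exist}
Assume (H1)--(H3). For each $\ep\in(0,1)$, problem \eqref{P} has a viscosity solution. If $H(p)\ge0$ for some $p$, all solutions are bounded above uniformly in $\ep$. If $H(p)\le0$ for some $p$, they are bounded below uniformly in $\ep$.
\end{proposition}

We write $u^\ep\to u^0$ when $u^\ep(x,y)$ tends to $u^0(x)$ uniformly for $(x,y)\in\ol{\gO_\ep}$ with $x$ in any compact subset of $\gO$.

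\begin{theorem}\label{main}
Assume (H1)--(H3), and let $u^\ep$ be any viscosity solutions of \eqref{P}.
\begin{enumerate}
\item[(i)] If $K=\emptyset$, then $u^\ep\to+\infty$.
\item[(ii)] If $\sup H>0$, then $u^\ep\to u^0$, where
\[
u^0(x)=\max_{\hat x\in\pl\gO}\{h(\hat x)-S(\hat x-x)\}.
\]
This function is finite and continuous in $\gO$, unless $K=\R^N$, in which case it is $-\infty$.
\item[(iii)] In the critical case $u^\ep\to u^0$, where $u^0\in C(\gO)$ is the pointwise infimum of the supersolutions of \eqref{limit}. Moreover $u^0$ is the restriction to $\gO$ of a supersolution.
\end{enumerate}
\end{theorem}

The three cases are exhaustive and all of them occur. The operator $G$ is concave and uniformly elliptic in the directions of $V$. If $H\equiv0$ the constraint disappears, and (iii) gives a homogenized Dirichlet problem of the usual kind.

The model operator of \cite{BBI1} is $\cM^+(X)=\sup_{\lambda I\le a\le\Lambda I}\tr(aX)$. For it the limit is explicit.

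\begin{corollary}\label{pucci}
Let $\lambda<\Lambda$. Consider $-\cM^+(D^2u^\ep)+u^\ep=f$ in $\gO_\ep$, with $\pl u^\ep/\pl\nu=0$ on $\pl_{\rm O}\gO_\ep$. This problem is critical, with
\[
K=V=\{p:\ p\cdot Dg^+\equiv0\ \text{ and }\ p\cdot Dg^-\equiv0\},\qquad G(X,p)=-\cM^+(PXP).
\]
Suppose that $V=\{0\}$.
\begin{enumerate}
\item[(a)] With the lateral condition $u^\ep=h$, we have $u^\ep\to\max\{\max_{\ol\gO}f,\max_{\pl\gO}h\}$.
\item[(b)] If $g^-=0$, $\gO$ is any bounded $C^1$ domain, and the homogeneous Neumann condition is imposed on $\pl_{\rm L}\gO_\ep$ as well, then $u^\ep\to\max_{\ol\gO}f$.
\end{enumerate}
\end{corollary}

When $N=1$, for instance, $V=\{0\}$ as soon as one of the profiles is not constant. An oscillation of arbitrarily small amplitude then removes the differential equation from the limit. Nothing of this kind happens for $\lambda=\Lambda$.

The study of thin domains goes back to Hale and Raugel \cite{HR}. For oscillating boundaries there is an extensive variational theory; see \cite{ACPS,AP} for the Laplacian and \cite{ANP} for the $p$-Laplacian. The nonvariational results \cite{BBI1,BBI2,BBI3} concern profiles that do not oscillate. Ergodic problems with oblique conditions were studied in \cite{Ar,BDLS} in order to homogenize the boundary of a thick domain; there the oscillation changes the boundary condition and not the equation. The closest second order results we know assume the analogue of $H\equiv0$. This is the centering condition of \cite{BLP} for linear equations with a large drift, and the compatibility condition of Lee and Yoo \cite{LY} for semilinear equations in perforated domains. To our knowledge, Theorem \ref{main} is the first result on fully nonlinear nonvariational equations in oscillating thin domains, and the appearance of a gradient constraint in this limit is new.

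We use several known devices: Evans' perturbed test functions \cite{Ev}, harmonic coordinates as in \cite{Ko}, the freezing of the slope of a corrector as in \cite{CDI}, and the mollification of supersolutions of concave equations as in \cite{Kr}. Unlike \cite{BBI2}, we need uniform ellipticity and concavity, and we do not let the profiles or the coefficients depend on the slow variable. The lateral Neumann condition is treated only in Corollary \ref{pucci}(b).

Section 2 explains formally where \eqref{G} and \eqref{limit} come from. Section 3 deals with the cell problems and proves Proposition \ref{exist}. Theorem \ref{main} is proved in Section 4. Section 5 contains the approximation result that plays the role of a comparison principle, followed by the examples.

\section{Formal expansion}

We work in the variable $z$. For a function $\Phi(z)$ put
\[
\cL_\al^\ep\Phi=\ep^{-2}L_\al\Phi-\ep^{-1}c_\al\cdot D\Phi-l_\al,\qquad F_\ep[\Phi]=\inf_\al\cL^\ep_\al\Phi .
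\]
For $U(z)=u^\ep(\ep z)$, the first two lines of \eqref{P} become $F_\ep[U]+U=f(\ep\xi)$ and $\gamma\cdot DU=\ep\beta$.

Try $U=u^0(x)+\ep u^1(x,z)+\ep^2u^2(x,z)+\cdots$ with $x=\ep\xi$. The leading terms suggest that $u^1=W_p-p\cdot\xi$, up to a function of $x$, where $p=Du^0(x)$ and $H(p)=0$. If $H$ changes sign, this first order equation should determine $u^0$. In the critical case it only says that $Du^0\in K$, and we must go to the next order.

The usual calculation cannot be continued, since $W_p$ need not be differentiable in $p$ and the operator cannot be linearized at $W_p$. We use \eqref{affine} instead. Put $\widehat W_p=W_*+(p-p_*)\cdot\Xi$ for all $p\in p_*+V$. For $v$ of class $C^2$ on $V$, the function
\[
\Phi=\ep W_*+v(\ep\Xi)
\]
is close to $p_*\cdot x+v(Px)$. Since $\gamma\cdot D\Xi=0$, the chain rule gives the \emph{exact} identities
\begin{equation}\label{key}
\gamma\cdot D\Phi=\ep\beta,\qquad \cL^\ep_\al\Phi(z)=\ep^{-1}(L_\al\widehat W_p)(z)-k_\al^{X,p}(z),
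\end{equation}
where $p=p_*+Dv(\ep\Xi(z))$ and $X=D^2v(\ep\Xi(z))$.

For $p\in K$ we have $L_\al W_p\ge0$ for every $\al$. Thus the singular term in \eqref{key} is a penalty on the indices $\al$ that are not optimal in \eqref{cell1}. It is represented by $tW_*$ in \eqref{G}. The function $\psi$ in \eqref{G} is the corrector $u^2$. Its slope is left free because it stands for the gradient of the undetermined part of $u^1$.

Suppose that $g^\pm$ are constant, that $b_\al=0$, and that $\gamma=\pm(\gamma_o,1)$ and $\beta=\pm\beta_o$ on the top and bottom, with $\gamma_o,\beta_o$ constant. Then $H\equiv0$ and, up to constants,
\[
W_p=p\cdot\xi+(\beta_o-\gamma_o\cdot p)\eta,\qquad \Xi=\xi-\gamma_o\eta .
\]
We recover the first corrector of \cite{BBI2}, and $J^\T XJ$ is the matrix called $A$ there.

\section{Existence and bounds}

A bounded function $u$ on $\ol{\gO_\ep}$ is a viscosity subsolution of \eqref{P} if the following holds. Whenever $\phi\in C^2$ and $u^*-\phi$ has a local maximum relative to $\ol{\gO_\ep}$, at least one of these inequalities is satisfied at that point:
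\begin{itemize}
\item the equation, with ``$\le$'', the derivatives of $\phi$ and the value of $u^*$;
\item $\gamma\cdot D\phi\le\beta$, if the point belongs to $\pl_{\rm O}\gO_\ep$;
\item $u^*\le h$, if the point belongs to $\pl_{\rm L}\gO_\ep$.
\end{itemize}
Here $u^*$ is the upper semicontinuous envelope. Supersolutions are defined symmetrically, with the lower envelope $u_*$, and a solution is both.

Let $Y_\ep=\{z\in\ol Y:\ep\xi\in\ol\gO\}$. Looking at a maximum point of $u^*(\ep z)-\Phi(z)$, we obtain from the definition:
\begin{equation}\label{barrier}
\begin{minipage}{0.85\textwidth}
if $\Phi\in C^2$ satisfies $F_\ep[\Phi]+\Phi>f$ on $Y_\ep$, $\gamma\cdot D\Phi>\ep\beta$ on $Y_\ep\cap\pl Y$, and $\Phi\ge h$ where $\ep\xi\in\pl\gO$, then every subsolution satisfies $u(\ep z)\le\Phi(z)$ on $Y_\ep$.
\end{minipage}
\end{equation}
The symmetric statement holds for supersolutions. To make boundary inequalities strict we use a positive multiple $\rho$ of $(\eta-g^+)(\eta-g^-)$, chosen so that
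\[
\gamma\cdot D\rho\ge1\quad\text{on }\pl Y .
\]

We need two classical results, which we apply on the compact manifold $\ol Y/\Z^N$. Their constants depend only on the data in (H2) and (H3). An operator $L=-\tr(aD^2)-b\cdot D$ is called \emph{admissible} if its coefficients are measurable and periodic, $\lambda I\le a\le\Lambda I$, and $|b|\le\sup_\al\|b_\al\|_\infty$.

\smallskip
\noindent(F1) \emph{Weak Harnack inequality} \cite{LT,Li}. There are $s_0,C>0$ with the following property. If $L$ is admissible, $w\ge0$ is periodic and $C^2$, $Lw\ge-\kappa$ and $\gamma\cdot Dw\ge-\kappa$ with $\kappa\ge0$, then $(\int_{Y_0}w^{s_0})^{1/s_0}\le C(\min w+\kappa)$.

\smallskip
\noindent(F2) \emph{Classical solvability} \cite{LT,Sa}. There are $\sigma\in(0,1)$ and $C$ with the following property. If $\delta\in(0,1]$ and $k_\al,\tilde\beta$ are periodic with $\|k_\al\|_{C^{0,1}},\|\tilde\beta\|_{C^2}\le\kappa$, then the problem
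\[
\delta w+\inf_\al(L_\al w-k_\al)=0,\qquad\gamma\cdot Dw=\tilde\beta
\]
has a unique periodic solution, and $\|w\|_{C^{2,\sigma}}\le C(\|w\|_\infty+\kappa)$.

\smallskip
Applying (F1) to $w-\min w$ and $\max w-w$, we find for periodic $w$ that
\begin{equation}\label{osc}
\osc w\le C(\|Lw\|_\infty+\|\gamma\cdot Dw\|_{L^\infty(\pl Y)}).
\end{equation}
Note also that $\inf_\al(L_\al w-k_\al)-\inf_\al(L_\al w'-k_\al)$ lies between the infimum and the supremum of $L_\al(w-w')$. Hence it equals $L(w-w')$ for some admissible $L$.

\begin{lemma}\label{cell}
Let $q\in\R^N$ and $t\in\R$, and let $k_\al$ be periodic and bounded in $C^{0,1}(\ol Y)$.
\begin{enumerate}
\item[(a)] There are a unique $\mu\in\R$ and a function $w$ of slope $q$, unique up to a constant, such that
\begin{equation}\label{cell2}
\inf_\al(L_\al w-k_\al)=\mu\ \text{ in }Y,\qquad\gamma\cdot Dw=t\beta\ \text{ on }\pl Y .
\end{equation}
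Moreover $\|w-w(z_*)-q\cdot\xi\|_{C^{2,\sigma}}\le C(|q|+|t|+\sup_\al\|k_\al\|_{C^{0,1}})$.
\item[(b)] If $\tilde w$ has slope $q$ and satisfies \eqref{cell2} with ``$\ge$'' in both places, or with ``$\le$'' in both places, then $\tilde w-w$ is constant. In particular, $\gamma\cdot D\tilde w\ge t\beta$ implies $\min_{\ol Y}\inf_\al(L_\al\tilde w-k_\al)\le\mu$, and symmetrically.
\item[(c)] There is $C_0$, depending only on (H2) and (H3), such that if $(\mu',w')$ corresponds to $(q',t,k'_\al)$, then
\[
|\mu-\mu'|+\osc\big(w-w'-(q-q')\cdot\xi\big)\le C_0\big(|q-q'|+\sup_\al\|k_\al-k'_\al\|_\infty\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa=|q|+|t|+\sup_\al\|k_\al\|_{C^{0,1}}$. Apply (F2) with the data $k_\al+b_\al\cdot(q,0)$ and $t\beta-\gamma\cdot(q,0)$, and call the solution $w_\delta$. Comparison with $\pm C\kappa(\rho+C'/\delta)$ gives $|\delta w_\delta|\le C\kappa$. Then \eqref{osc} gives $\osc w_\delta\le C\kappa$. By (F2), $w_\delta-w_\delta(z_*)$ is bounded in $C^{2,\sigma}$ by $C\kappa$. Letting $\delta\to0$ along a subsequence and adding $q\cdot\xi$, we obtain a solution with the estimate in (a).

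In (b), the periodic function $d=\tilde w-w$ satisfies $Ld\ge0$ and $\gamma\cdot Dd\ge0$ for an admissible $L$, or the reverse inequalities. It is constant by the strong maximum principle and Hopf's lemma. This also proves the uniqueness in (a).

For (c), let $\kappa'$ be the quantity in parentheses on the right; we may assume $\kappa'>0$. The function $d=w-w'-(q-q')\cdot\xi$ is periodic, and for an admissible $L$,
\[
|Ld-(\mu-\mu')|\le C\kappa',\qquad|\gamma\cdot Dd|\le C\kappa' .
\]
The maximum of $d-2C\kappa'\rho$ and the minimum of $d+2C\kappa'\rho$ are attained in $Y$. Evaluating $L$ at these points gives $|\mu-\mu'|\le C'\kappa'$, and \eqref{osc} completes the proof.
\end{proof}

Taking $k_\al=0$ and $t=1$ gives \eqref{cell1}, and $H$ is Lipschitz by (c).

\begin{lemma}\label{HG}
The function $H$ is concave. In the critical case the following statements hold.
\begin{enumerate}
\item[(a)] Formula \eqref{affine} holds with $\Xi\in C^{2,\sigma}(\ol Y,V)$, $\Xi-P\xi$ periodic and $\gamma\cdot D\Xi=0$. Moreover $L_\al W_p\ge0$ for all $\al$ and all $p\in K$.
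\item[(b)] $G$ is finite, concave, Lipschitz and nonincreasing in $X$, and $G(X,p)=G(PXP,p)$.
\item[(c)] There is $\lambda_0>0$ such that $G(X+e\otimes e,p)\le G(X,p)-\lambda_0|e|^2$ for $e\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in[0,1]$, the function $\tilde w=(1-s)W_p+sW_{p'}$ satisfies the boundary condition, and $\inf_\al L_\al\tilde w\ge(1-s)H(p)+sH(p')$. Lemma \ref{cell}(b) shows that $H$ is concave.

In the critical case $H=0$ on $K$. If $p,p'\in K$, the same lemma therefore gives $\tilde w=W_{(1-s)p+sp'}$. So $p\mapsto W_p$ is affine on $K$. For small $e\in V$, the function $e\cdot\Xi=W_{p_*+e}-W_*$ has slope $e$ and zero oblique derivative. This proves (a).

For $(t,\psi)$ as in \eqref{G}, Lemma \ref{cell}(b) applied to $W_*+\psi/t$ and the inequality $H\le0$ give $\min_{\ol Y}\inf_\al L_\al(tW_*+\psi)\le0$. Hence $G(X,p)\le\sup_\al\|k_\al^{X,p}\|_\infty$. The expression under the supremum in \eqref{G} is jointly concave in $(t,\psi,X,p)$. It is also nonincreasing in $X$ and uniformly Lipschitz in $(X,p)$. Since $PJ=J$, (b) follows.

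For a unit vector $e\in V$, let $\vartheta_e$ be a periodic solution of
\[
\inf_\al L_\al\vartheta_e+\lambda|J^\T e|^2=\mu_e,\qquad\gamma\cdot D\vartheta_e=0 .
\]
If $\mu_e\le0$, Lemma \ref{cell}(b) with $\tilde w=0$ shows that $\vartheta_e$ is constant and $J^\T e\equiv0$. This is impossible because $e\cdot\Xi$ has slope $e$. By Lemma \ref{cell}(c), $\mu_e$ is continuous in $e$, so $\mu_e\ge\lambda_0$ for some $\lambda_0>0$. For $s\ge0$ we have
\[
k_\al^{X+se\otimes e,p}-k_\al^{X,p}\ge s\lambda|J^\T e|^2\ge s\lambda_0-sL_\al\vartheta_e .
\]
Thus, if $\psi$ is a competitor for $G(X+se\otimes e,p)$, then $\psi+s\vartheta_e$ is a competitor for $G(X,p)$ whose value is larger by at least $s\lambda_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Classical sub- and supersolutions of \eqref{P} are viscosity sub- and supersolutions. On $\pl_{\rm O}\gO_\ep\setminus\pl_{\rm L}\gO_\ep$ this follows from the obliqueness of $\gamma$. On $\pl_{\rm L}\gO_\ep$, corners included, the Dirichlet inequality suffices. For $M_1>\|\beta\|_\infty$ and $M_2=M_2(\ep)$ large, the functions $\pm(M_1\ep\rho+M_2)$ are an ordered pair of strict classical super- and subsolutions. Perron's method then gives a solution, as in \cite[Section 3]{BBI2}.

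If $H(p)\ge0$, then $\Phi=\ep W_p+\ep^2\rho+M$ satisfies $F_\ep[\Phi]\ge\ep^{-1}H(p)-C\ge-C$ and $\gamma\cdot D\Phi>\ep\beta$. Hence \eqref{barrier} applies with $M$ independent of $\ep$. If $H(p)\le0$, we use $\ep W_p-\ep^2\rho-M$ in the same way.
\end{proof}

\section{Proof of the main result}

For $x\in\ol\gO$ define
\[
u^-(x)=\lim_{r\to0^+}\inf\{u^\ep(x',y):\ (x',y)\in\ol{\gO_\ep},\ |x'-x|<r,\ \ep<r\},
\]
and define $u^+$ in the same way with a supremum. Write $U_\ep(z)=(u^\ep)_*(\ep z)$. We say that $\bar x\in\ol\gO$ is \emph{free} if $\bar x\in\gO$, or if $\bar x\in\pl\gO$ and $u^-(\bar x)<h(\bar x)$.

We recall a standard fact \cite[Section 6]{CIL}. Assume that the $u^\ep$ are uniformly bounded below, and that $u^--\phi$ has a finite strict minimum over $\ol\gO\cap\ol B_r(\bar x)$ at $\bar x$. Let $\Phi=\Phi_\ep$ be continuous, with $\Phi(z)-\phi(\ep\xi)\to0$ uniformly on $D_\ep=\{z\in Y_\ep:|\ep\xi-\bar x|\le r\}$. Then, along some sequence $\ep\to0$, minimum points $z_0=(\xi_0,\eta_0)$ of $U_\ep-\Phi$ on $D_\ep$ satisfy
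\begin{equation}\label{min}
\ep\xi_0\to\bar x,\qquad U_\ep(z_0)\to u^-(\bar x).
\end{equation}
If $\bar x$ is free, the Dirichlet alternative in the definition of supersolution is then excluded at $z_0$ for small $\ep$.

\begin{lemma}\label{first}
Let $\phi\in C^2$.
\begin{enumerate}
\item[(a)] If the $u^\ep$ are uniformly bounded below and $u^--\phi$ has a finite local minimum at a free point $\bar x$, then $D\phi(\bar x)\in K$.
\item[(b)] If they are uniformly bounded above and $u^+-\phi$ has a finite local maximum at $\bar x$, where $\bar x\in\gO$ or $u^+(\bar x)>h(\bar x)$, then $H(D\phi(\bar x))\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a); the proof of (b) is symmetric. We may assume that the minimum is strict. Let $p=D\phi(\bar x)$, $\delta>0$ and
\[
\Phi=\phi(\ep\xi)+\ep(W_p-p\cdot\xi)-\delta\ep\rho .
\]
At the points $z_0$ of \eqref{min} we have $\ep^{-1}D\Phi=DW_p-\delta D\rho+o(1)$. So $\gamma\cdot D\Phi<\ep\beta$ if $z_0\in\pl Y$, and the only remaining alternative is $F_\ep[\Phi]+U_\ep\ge f$ at $z_0$. Since $\ep F_\ep[\Phi](z_0)\le H(p)+C\delta+o(1)$, we obtain $H(p)\ge-C\delta$. Let $\delta\to0$.
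\end{proof}

The next lemma is the main step. The test function must be localized in the directions of $V^\perp$, where \eqref{key} is not available. The gradient of the localizing term then acts at order $\ep^{-1}$. We absorb it into the slope of the second corrector.

\begin{lemma}\label{second}
In the critical case there is $C_*$, depending only on (H2) and (H3), with the following property. Let $m>0$, $v\in C^2(V)$ and
\[
\phi(x)=p_*\cdot x+v(Px)-m|Q(x-\bar x)|^2 .
\]
If $\bar x$ is free and $u^--\phi$ has a local minimum at $\bar x$, then
\[
G(X,p)+u^-(\bar x)\ge f(\bar x)-C_*m,\qquad\text{where }X=D^2v(P\bar x),\quad p=p_*+Dv(P\bar x).
\]
\end{lemma}

\begin{proof}
After doubling $m$ and subtracting $|x'-P\bar x|^4$ from $v(x')$, we may assume that the minimum is strict.

\emph{Step 1: the correctors.} Since $p_*$ is in the relative interior of $K$, there is $T>1$ such that $p''=p_*-(p'-p_*)/(T-1)$ belongs to $K$ for all $p'\in p_*+V$ with $|p'-p|\le1$. As $TW_*-\widehat W_{p'}=(T-1)W_{p''}$, Lemma \ref{HG}(a) gives
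\begin{equation}\label{dom}
L_\al\widehat W_{p'}\le T\,L_\al W_*\quad\text{for all }\al\text{ and all such }p'.
\end{equation}
Put $t=T/\ep$. For $q\in V^\perp$, solve \eqref{cell2} with this $t$, with $k_\al=k_\al^{X,p}$ and with slope $tp_*+q$. Write the solution as $tW_*+\psi_q$, where $\psi_q=q\cdot\xi+\pi_q$, $\pi_q$ is periodic and $\pi_q(z_*)=0$. Then $\gamma\cdot D\psi_q=0$, so $(t,\psi_q)$ is a competitor in \eqref{G}. The left-hand side of the following inequality is constant, and therefore
\begin{equation}\label{muG}
\inf_\al\{L_\al(tW_*+\psi_q)-k_\al^{X,p}\}\le G(X,p)\quad\text{on }\ol Y .
\end{equation}
By Lemma \ref{cell}, with $C$ independent of $\ep$ and $q$,
\begin{equation}\label{pi}
\|\pi_q-\pi_{q'}\|_\infty\le C_0|q-q'|,\quad\|\pi_q\|_\infty\le C(1+|q|),\quad\|\pi_q\|_{C^2}\le C(\ep^{-1}+|q|).
\end{equation}
The second bound comes from Lemma \ref{cell}(c) with $w'=tW_*$ and $k'_\al=0$.

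\emph{Step 2: freezing the slope.} Let $C_1=8C_0\|\gamma\|_\infty+1$ and $q(z)=-2mQ(\xi-\bar x/\ep)$. Set
\begin{align*}
\Phi^0&=\ep W_*+v(\ep\Xi)-C_1m\ep^2\rho,\\
\Phi(z)&=\Phi^0(z)-m|Q(\ep\xi-\bar x)|^2+\ep^2\pi_{q(z)}(z).
\end{align*}
By \eqref{pi}, $\Phi$ is continuous and $\Phi(z)-\phi(\ep\xi)=O(\ep)$ on $D_\ep$. Take $z_0$ as in \eqref{min} and put $q_0=q(z_0)$. Define the $C^2$ function
\[
\widetilde\Phi=\Phi^0+\ep^2\psi_{q_0}-2m\ep^2|z-z_0|^2+\text{const},
\]
where the constant is such that $\widetilde\Phi(z_0)=\Phi(z_0)$. Expanding the quadratic term and using \eqref{pi}, we get
\begin{align*}
(\Phi-\widetilde\Phi)(z)&=\ep^2\big(2m|z-z_0|^2-m|Q(\xi-\xi_0)|^2+\pi_{q(z)}(z)-\pi_{q_0}(z)\big)\\
&\ge m\ep^2|z-z_0|\,(|z-z_0|-2C_0).
\end{align*}
Hence $U_\ep-\widetilde\Phi$ attains its minimum over $D_\ep$ at a point $z_1$ with $|z_1-z_0|\le2C_0$. In particular $\ep\xi_1\to\bar x$. Also $\widetilde\Phi(z_1)=\Phi(z_1)+O(\ep^2)$, so that
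\[
U_\ep(z_1)\le U_\ep(z_0)+\widetilde\Phi(z_1)-\widetilde\Phi(z_0)\le u^-(\bar x)+o(1).
\]
The Dirichlet alternative is thus excluded at $z_1$. If $z_1\in\pl Y$, then \eqref{key} gives
\[
\gamma\cdot D\widetilde\Phi(z_1)\le\ep\beta-m\ep^2(C_1-8C_0\|\gamma\|_\infty)<\ep\beta .
\]
We conclude that
\begin{equation}\label{ineq}
F_\ep[\widetilde\Phi](z_1)+u^-(\bar x)\ge f(\bar x)-o(1).
\end{equation}

\emph{Step 3: the limit.} Since $\ep q_0\to0$, \eqref{pi} shows that $\ep\pi_{q_0}$ tends to $0$ uniformly and is bounded in $C^2$. Therefore $\ep D\psi_{q_0}\to0$ uniformly. Let $p_1=p_*+Dv(\ep\Xi(z_1))$ and $X_1=D^2v(\ep\Xi(z_1))$, which tend to $p$ and $X$. By \eqref{key} and \eqref{dom}, at $z_1$ and uniformly in $\al$,
\begin{align*}
\cL^\ep_\al\widetilde\Phi&\le\ep^{-1}L_\al\widehat W_{p_1}-k_\al^{X_1,p_1}+L_\al\psi_{q_0}+Cm+o(1)\\
&\le L_\al(tW_*+\psi_{q_0})-k_\al^{X,p}+Cm+o(1).
\end{align*}
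Here $Cm$ bounds $m|L_\al(C_1\rho+2|z-z_0|^2)|$ at $z_1$, so $C$ depends only on (H2) and (H3). Take the infimum over $\al$ and use \eqref{muG} and \eqref{ineq}.
\end{proof}

\begin{lemma}\label{bdry}
Assume that the $u^\ep$ are uniformly bounded, and let $\hat x\in\pl\gO$. Then $u^-(\hat x)\ge h(\hat x)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $S(\hat x-x)<\infty$ for some $x\in\gO$;
\item[(b)] the problem is critical.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u^-(\hat x)<h(\hat x)$. Let $n$ be the outer unit normal of a supporting hyperplane of $\gO$ at $\hat x$. Choose $r>0$ with $h>u^-(\hat x)$ on $\pl\gO\cap B_r(\hat x)$. Choose $m$ and $A$ with $mr^2>\osc u^-$ and $A>2\osc u^-$. For $j\ge1$ let
\[
\phi_j(x)=A\big(e^{jn\cdot(x-\hat x)}-1\big)-m|x-\hat x|^2 ,
\]
and let $x_j$ be a minimum point of $u^--\phi_j$ on $\ol\gO$. Both terms of $\phi_j$ are nonpositive on $\ol\gO$, and $u^-(x_j)-\phi_j(x_j)\le u^-(\hat x)$. Consequently
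\[
u^-(x_j)\le u^-(\hat x),\qquad|x_j-\hat x|<r,\qquad E_j:=e^{jn\cdot(x_j-\hat x)}\in[\tfrac12,1].
\]
Thus $x_j$ is free, and Lemma \ref{first} gives
\begin{equation}\label{rec}
D\phi_j(x_j)=AjE_jn-2m(x_j-\hat x)\in K\quad\text{for all }j .
\end{equation}
Since $n\cdot(\hat x-x)>0$ for $x\in\gO$, it follows that $S(\hat x-x)=\infty$. This is a contradiction in case (a).

In case (b), $K\subset p_*+V$, so \eqref{rec} forces $n\in V$. Then $\phi_j-p_*\cdot x$ is the sum of a function of $Px$ and a quadratic function of $Qx$ with Hessian $-2mQ$. By \eqref{rec}, the gradient of the quadratic function vanishes at $x_j$. So $\phi_j$ has the form required in Lemma \ref{second} with $\bar x=x_j$, and
\[
G\big(Aj^2E_j\,n\otimes n-2mP,\ D\phi_j(x_j)\big)\ge-C
\]
with $C$ independent of $j$. By Lemma \ref{HG}, the left-hand side is at most $-\lambda_0Aj^2/2+C(1+j)$. This is a contradiction for large $j$.
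\end{proof}

In the critical case, we call $\phi$ a \emph{strict supersolution} of \eqref{limit} if it is smooth in a convex open neighbourhood of $\ol\gO$, satisfies $D\phi-p_*\in\theta(K-p_*)$ there for some $\theta\in(0,1)$, and
\[
G(D^2\phi,D\phi)+\phi>f\ \text{ on }\ol\gO,\qquad\phi>h\ \text{ on }\pl\gO .
\]

\begin{lemma}\label{upper}
In the critical case, $u^+\le\phi$ on $\ol\gO$ for every strict supersolution $\phi$.
\end{lemma}

\begin{proof}
Since $D\phi-p_*\in V$ on a convex set, we can write $\phi(x)=p_*\cdot x+v(Px)$, with $v$ smooth near $P\ol\gO$ in $V$. Put $X(x')=D^2v(x')$ and $p(x')=p_*+Dv(x')$. Fix $\delta>0$ with $G(D^2\phi,D\phi)+\phi\ge f+2\delta$ on $\ol\gO$.

By \eqref{G}, continuity and compactness, there are finitely many competitors $(t_i,\psi_i)$ and a smooth partition of unity $\{\chi_i\}$ on a neighbourhood of $P\ol\gO$ in $V$ such that
\begin{equation}\label{part}
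L_\al(t_iW_*+\psi_i)-k_\al^{X(x'),p(x')}\ge G(X(x'),p(x'))-\delta\quad\text{on }\ol Y
\end{equation}
for all $\al$, whenever $\chi_i(x')>0$. Define
\[
\Phi=\ep W_*+v(\ep\Xi)+\ep^2\sum_i\chi_i(\ep\Xi)\psi_i+\ep^3\rho .
\]
On $Y_\ep$ we have $\psi_i=O(\ep^{-1})$, while $D\psi_i$ and $D^2\psi_i$ are bounded. Hence $\Phi(z)=\phi(\ep\xi)+O(\ep)$. As $\gamma\cdot D\Xi=0$ and $\gamma\cdot D\psi_i=0$, we also have $\gamma\cdot D\Phi\ge\ep\beta+\ep^3$.

Fix $z\in Y_\ep$ and let $x'=\ep\Xi(z)$. By \eqref{key} and the product rule, at $z$,
\[
\cL^\ep_\al\Phi=\ep^{-1}L_\al\widehat W_{\tilde p}+\sum_i\chi_i(x')L_\al\psi_i-k_\al^{X(x'),p(x')}+O(\ep),
\]
where
\[
\tilde p=p(x')+\ep^2\sum_i\psi_i(z)D\chi_i(x')=p(x')+O(\ep).
\]
Fix $\theta'\in(\theta,1)$. We have $\tilde p\in p_*+V$, and $K-p_*$ is a convex neighbourhood of $0$ in $V$. So $\tilde p-p_*\in\theta'(K-p_*)$ for small $\ep$, uniformly in $z$. Thus $\widehat W_{\tilde p}=(1-\theta')W_*+\theta'W_{p'}$ for some $p'\in K$. By Lemma \ref{HG}(a), for small $\ep$,
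\[
\ep^{-1}L_\al\widehat W_{\tilde p}\ge\ep^{-1}(1-\theta')L_\al W_*\ge\sum_i\chi_i(x')\,t_iL_\al W_* .
\]
Now \eqref{part} gives $F_\ep[\Phi]\ge G(X(x'),p(x'))-\delta-O(\ep)$. Since $x'=P(\ep\xi)+O(\ep)$, it follows that $F_\ep[\Phi]+\Phi>f$ on $Y_\ep$ for small $\ep$. Also $\Phi>h$ on the lateral boundary for small $\ep$. The conclusion follows from \eqref{barrier}.
\end{proof}

The last ingredient involves only the limit problem. It is proved in Section 5.1, independently of the present section.

\begin{proposition}\label{smooth}
Let $w$ be bounded and lower semicontinuous on $\ol\gO$.
\begin{enumerate}
\item[(a)] Suppose that $D\phi(x)\in K$ whenever $\phi\in C^2$ and $w-\phi$ has a local minimum at $x\in\gO$. Then $w(x')-w(x)\le S(x'-x)$ for $x\in\gO$ and $x'\in\ol\gO$.
\item[(b)] In the critical case, if $w$ is a supersolution of \eqref{limit}, $x_0\in\gO$ and $\delta>0$, then there is a strict supersolution $\phi$ with $\phi(x_0)\le w(x_0)+\delta$.
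\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that $u^+$ and $u^-$ both equal the stated limit in $\gO$. The locally uniform convergence, and the continuity of the limit when it is finite, are standard consequences.

(i) By Proposition \ref{exist}, the $u^\ep$ are uniformly bounded below. Suppose that $u^-(x_0)<\infty$ for some $x_0\in\gO$. For large $M$, the function $u^-+M|x-x_0|^2$ has a finite minimum at a point of $\gO$. Lemma \ref{first}(a) then gives $K\neq\emptyset$, a contradiction.

(ii) Fix $p_1$ with $H(p_1)>0$. The $u^\ep$ are uniformly bounded above. For $M>|p_1|$, let $S_M$ be the support function of $K\cap\ol B_M$, and put
\[
\phi_M(x)=\max_{\hat x\in\pl\gO}\{h(\hat x)-S_M(\hat x-x)\},\qquad x\in\R^N .
\]
Then $\phi_M\ge h$ on $\pl\gO$. By subadditivity, $\phi_M(x')-\phi_M(x)\le S_M(x'-x)$, so $\phi_M$ is Lipschitz and $D\phi_M\in K$ a.e.

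Given $\delta>0$, let $\phi=(1-s)\tilde\phi_M+sp_1\cdot x+\delta$, where $\tilde\phi_M$ is a mollification of $\phi_M$. If $s>0$ and the radius of mollification are small, then $\phi_M<\phi<\phi_M+2\delta$ on $\ol\gO$. By concavity, $H(D\phi)\ge sH(p_1)>0$. Lemma \ref{first}(b) shows that $u^+-\phi$ cannot have a positive maximum on $\ol\gO$. Hence $u^+\le\phi_M$. Since $S_M$ is continuous and increases to $S$, and $\pl\gO$ is compact, $\phi_M$ decreases to $u^0$. Thus $u^+\le u^0$ in $\gO$.

If $K=\R^N$, then $u^0=-\infty$ in $\gO$ and we are done. Otherwise the $u^\ep$ are uniformly bounded. Let $x\in\gO$ and $\hat x\in\pl\gO$ satisfy $S(\hat x-x)<\infty$. Lemma \ref{first}(a), Proposition \ref{smooth}(a) and Lemma \ref{bdry}(a) give
\[
u^-(x)\ge u^-(\hat x)-S(\hat x-x)\ge h(\hat x)-S(\hat x-x).
\]
So $u^-\ge u^0$ in $\gO$.

(iii) The $u^\ep$ are uniformly bounded. We show that $u^-$ is a supersolution of \eqref{limit}. The gradient constraint is Lemma \ref{first}(a), and the boundary inequality is Lemma \ref{bdry}(b).

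For $e\in V^\perp$ we have $S(\pm e)=\pm p_*\cdot e$. By Proposition \ref{smooth}(a), $u^--p_*\cdot x$ is therefore constant in $\gO$ along the directions of $V^\perp$. Let $u^--\phi$ have a local minimum at $\bar x\in\gO$, and put
\[
v(x')=\phi(x'+Q\bar x)-p_*\cdot(x'+Q\bar x),\qquad x'\in V .
\]
Then $u^--p_*\cdot x-v(Px)$ also has a local minimum at $\bar x$, so Lemma \ref{second} applies for every $m>0$. Here $X=PD^2\phi(\bar x)P$, and $p=D\phi(\bar x)$ because $D\phi(\bar x)\in K$. Letting $m\to0$ gives
\[
G(D^2\phi(\bar x),D\phi(\bar x))+u^-(\bar x)\ge f(\bar x).
\]

Finally, Proposition \ref{smooth}(b) and Lemma \ref{upper} give $u^+\le w$ in $\gO$ for every supersolution $w$. Taking $w=u^-$, we see that $u^+=u^-$ in $\gO$, and that this function is the least supersolution there.
\end{proof}

\section{Comparison principle and examples}

\subsection{Approximation of supersolutions}

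In the critical case $H\le0$, so the inequality $H(Du)\le0$ carries no information and the usual comparison of sub- and supersolutions is not available. Lemma \ref{upper} and Proposition \ref{smooth} take its place.

\begin{proof}[Proof of Proposition \ref{smooth}]
Consider the inf-convolution
\[
w_s(x)=\min_{x'\in\ol\gO}\big\{w(x')+|x-x'|^2/(2s)\big\}.
\]
It is semiconcave and increases to $w$ as $s\to0^+$. The minimum is attained at a point $x'$ with $|x-x'|\le C\sqrt s$, and $w(x')\le w_s(x)$. Let $\gO'\Subset\gO$ be open and convex, and let $s$ be small. At almost every $x\in\gO'$ the function $w_s$ is twice differentiable, and $(Dw_s(x),D^2w_s(x))$ belongs to the second order subjet of $w$ at $x'\in\gO$; see \cite[Appendix]{CIL}.

(a) It follows that $Dw_s\in K$ a.e.\ in $\gO'$. Mollifying and integrating along segments, we obtain $w_s(x')-w_s(x)\le S(x'-x)$ for $x,x'\in\gO'$. Let $s\to0$ to get the claim for $x,x'\in\gO$. If $x'\in\pl\gO$, approach it along the segment from $x$ and use lower semicontinuity.

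(b) In this case we also have $G(D^2w_s,Dw_s)+w_s\ge f-o(1)$ a.e.\ in $\gO'$, uniformly as $s\to0$. The singular part of the distributional Hessian of $w_s$ is nonpositive, $G$ is concave and nonincreasing in $X$, and $K$ is closed and convex. By Jensen's inequality, both conditions pass to mollifications of $w_s$, up to the modulus of continuity of $f$.

We may assume that $x_0=0$. Let $\theta<1$ be close to $1$ and put $\kappa=1-\theta$. Since $\sqrt\theta\,\gO\Subset\gO$, the construction above provides a smooth function $\bar w$ on $\sqrt\theta\,\gO$ such that
\begin{gather*}
D\bar w\in K,\qquad G(D^2\bar w,D\bar w)+\bar w\ge f-\kappa,\qquad\bar w(0)\le w(0)+\kappa,\\
\inf_{\ol\gO\cap B_\kappa(x)}w\le\bar w(x)\le\sup w .
\end{gather*}
Let $\bar v=\bar w-p_*\cdot x$. Then $|\bar v|\le M$ with $M$ independent of $\theta$. On the neighbourhood $\theta^{-1/2}\gO$ of $\ol\gO$ define
\[
\phi(x)=p_*\cdot x+\Theta(\bar v(\theta x)),\qquad\Theta(r)=r-\kappa(r+M)^2 .
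\]
Then $\phi(x)=\bar w(\theta x)+O(\kappa)$, and $1-4M\kappa\le\Theta'\le1$ on $[-M,M]$. Write $e=D\bar v(\theta x)\in K-p_*$, $X=D^2\bar v(\theta x)$ and $\tau=\theta^2\Theta'$, so that $0\le1-\tau\le C\kappa$. We have
\[
D\phi-p_*=\theta\Theta'e\in\theta(K-p_*),\qquad|\theta\Theta'e-\tau e|\le\kappa|e|,\qquad D^2\phi=\tau X-2\kappa\theta^2e\otimes e .
\]
By Lemma \ref{HG}, for $x\in\ol\gO$,
\begin{align*}
G(D^2\phi,D\phi)&\ge G(\tau X,p_*+\tau e)+2\kappa\theta^2\lambda_0|e|^2-C\kappa|e|\\
&\ge\tau G(X,p_*+e)+(1-\tau)G(0,p_*)-C\kappa\\
&\ge(f-\bar w)(\theta x)-C\kappa .
\end{align*}
Hence $G(D^2\phi,D\phi)+\phi\ge f-o(1)$ uniformly on $\ol\gO$ as $\theta\to1$.

The function $w$ is lower semicontinuous on the compact set $\ol\gO$, and $w\ge h$ on $\pl\gO$. So the lower bound on $\bar w$ gives $\phi\ge h-o(1)$ uniformly on $\pl\gO$. Also $\phi(0)\le w(0)+O(\kappa)$. For $\theta$ close to $1$, the function $\phi+\delta/2$ has all the required properties.
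\end{proof}

\subsection{Examples}

Let $|X|_1$ be the sum of the absolute values of the eigenvalues of $X$, so that
\[
\cM^+(X)=\tfrac{\Lambda+\lambda}2\tr X+\tfrac{\Lambda-\lambda}2|X|_1 .
\]
For the operator $-\cM^+$ with $\gamma=\nu$, integration of \eqref{cell1} over one period gives
\begin{equation}\label{Hp}
|Y_0|\,H(p)=-\frac{\Lambda+\lambda}2\int_{\pl Y\cap\ol{Y_0}}\beta-\frac{\Lambda-\lambda}2\int_{Y_0}|D^2W_p|_1 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{pucci}]
Here $\beta=0$. By \eqref{Hp}, $H\le0$, and $H(p)=0$ exactly when $W_p$ is affine. The function $p\cdot\xi+s\eta$ satisfies the Neumann condition if and only if $s\equiv p\cdot Dg^\pm$. Averaging over a period forces $s=0$. This identifies $K=V$. We may take $p_*=0$, and then $W_*=0$ and $\Xi=P\xi$.

Let $q\in\R^N$. The set $Y$ is invariant under translations along $V$, so by uniqueness these translations change $W_q$ only by constants. Hence $D^2W_q$ vanishes on $V\times\{0\}$, and
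\[
-\cM^+(D^2W_q+J^\T XJ)=H(q)-\cM^+(PXP).
\]
By Lemma \ref{cell}(b), this is the largest value in \eqref{G} among competitors of slope $q$. Maximizing over $q$ gives $G(X,p)=-\cM^+(PXP)$.

Suppose that $V=\{0\}$. Every supersolution of \eqref{limit} is constant in $\gO$ by Proposition \ref{smooth}(a). This constant must dominate $f$ and $h$, and every such constant is a supersolution. This proves (a).

For (b), solutions are defined as in Section 3, with the Neumann inequality on the lateral boundary. Let $d$ be a smooth function with positive outer normal derivative on $\pl\gO$. For fixed $\ep$ and small $\delta>0$, the function
\[
\Psi=\delta d(x)+\big(y-\tfrac\ep2\min g^+\big)^2
\]
has positive normal derivative on each of the three closed parts of $\pl\gO_\ep$. Testing with $\pm s\Psi$ and letting $s\to0$, we find $\min f\le u^\ep\le\max f$.

At points of $\gO$, the proofs of Lemmas \ref{first} and \ref{second} do not use the lateral condition. By Lemma \ref{first} and Proposition \ref{smooth}(a), applied in small balls, $u^-$ is locally constant in $\gO$. Hence it is constant, and Lemma \ref{second} gives $u^-\ge f$ in $\gO$. Therefore $u^-=u^+=\max f$ in $\gO$.
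\end{proof}

\subsubsection*{The Laplacian}
Let $\lambda=\Lambda=1$, $\gamma=\nu$ and $\beta=0$. Then \eqref{Hp} gives $H\equiv0$. Averaging in \eqref{G} and using Lemma \ref{cell}(a), we find
\[
G(X,p)=-\tr(\bar AX),\qquad\bar A=|Y_0|^{-1}\int_{Y_0}JJ^\T .
\]
This is the homogenized operator of the variational theory \cite{ACPS}.

\subsubsection*{The three cases}
Take $-\cM^+$, $\gamma=\nu$ and a constant $\beta$. If $\beta>0$, then $K=\emptyset$ by \eqref{Hp}. If $\beta=0$, the problem is critical. If $\beta<0$, then $H(0)>0$. Indeed, otherwise Lemma \ref{cell}(b) with $\tilde w=0$ would make $W_0$ constant, contrary to the boundary condition.

\subsubsection*{A one-sided constraint}
In the critical case $K$ need not be an affine space. Let $N=1$, $Y=\R\times(0,1)$ and $\beta=0$, and take $-\cM^+$ with $\lambda<\Lambda$. Put $\gamma=(s+\sin2\pi\xi,1)$ on the top and $\gamma=(0,-1)$ on the bottom. Then $H$ is positively homogeneous.

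Lemma \ref{cell}(b) with $\tilde w=\xi$ gives $H(1)\ge0$ for $s=1$ and $H(1)\le0$ for $s=-1$. Moreover $H(1)$ is continuous in $s$, as one sees by using $W_1\pm C|s-s'|\eta(\eta-1)$ as comparison functions for the parameter $s'$. So $H(1)=0$ for some $s$.

For this $s$, the boundary conditions prevent $W_1$ from being affine. Thus
\[
-\cM^+(-D^2W_1)=-(\Lambda-\lambda)|D^2W_1|_1
\]
is nonpositive and not identically zero. Lemma \ref{cell}(b) with $\tilde w=-W_1$ gives $H(-1)<0$. Hence $K=[0,\infty)$, and $u^0$ is the least \emph{nondecreasing} function with $G(u'',u')+u\ge f$ that dominates $h$ at the endpoints.

\subsubsection*{Large drifts without centering}
Let $g^\pm$ be constant, $\gamma=\nu$ and $\beta=0$, and consider the Dirichlet problem in $\gO$ for
\[
\inf_\al\big\{-\tr(a_\al(x/\ep)D^2u)-\ep^{-1}b_\al(x/\ep)\cdot Du\big\}+u=f .
\]
Its solutions, regarded as functions independent of $y$, solve \eqref{P} with the coefficients $\operatorname{diag}(a_\al,\lambda)$ and $(b_\al,0)$. Theorem \ref{main} therefore also describes the periodic homogenization of this equation, with no centering condition on the drifts.

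\end{document}
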